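\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,fullpage}

\def\dimo{\noindent\mbox{\sc proof: }}
\def\eproof{\hspace*{\fill}$\Box$\par\vspace{10pt}}
\newtheorem{defin}{Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{oss}[defin]{Remark}
\newtheorem{ex}[defin]{Example}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\Dv}{\mathsf{Div}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Less}{\mathsf{Less}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Head}{\mathsf{Head}}
\newcommand{\Do}{\mathsf{Do}}
\newcommand{\Qu}{\mathsf{Q}}

\title{Anonymous, non-manipulable social choice\\ and the size of the society}
\author{Claude}
\date{Autonomous unpublished manuscript}

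\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a finite domain of preferences. Its spectrum is the set of numbers $n$ such that a society of $n$ voters has an anonymous, unanimous, non-manipulable social choice function on $D$. We determine all possible spectra: they are exactly the nonempty sets that are closed under divisors and whose unary encoding is in NP. Each of them arises from a domain of strict preferences. It follows that no algorithm can tell whether a domain admits such functions for every $n$, for infinitely many $n$, or for some $n\ge 2$.
\end{abstract}

\section{Introduction}

With three or more alternatives and unrestricted preferences, the Gibbard--Satterthwaite Theorem (\cite{G}, \cite{S}) leaves a society of two or more voters without any social choice function that is anonymous, unanimous and non-manipulable. Such functions reappear when preferences are restricted. For two alternatives they are the nonconstant quota majority methods \cite{M83}; when indifference is allowed, they have been described by Lahiri and Pramanik \cite{LP} and, as extended quota majority methods, by Basile, Rao and Bhaskara Rao \cite{BRB}. They also exist for single-peaked preferences \cite{M80} and for separable preferences \cite{BSZ}. Behind these results stands a long-standing problem (see \cite{B}, \cite{BBM}): {\it which domains make anonymity compatible with non-manipulability?}

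Answers are known under additional hypotheses on the domain or on the function (\cite{NP1}, \cite{CSS}, \cite{CM}, \cite{CZ}). They take the form of finite conditions, related to single-peakedness, in which the number of voters matters at most through its parity. The picture is similar when one only asks for the absence of a dictator, where there are classical reductions to the case of two voters (\cite{KM}, \cite{ACS}). One might therefore expect a general finite criterion, and a simple dependence on the size of the society.

\bigskip
Here we consider arbitrary finite domains, and show that neither exists. We call {\bf spectrum} of a domain the set of sizes of the society for which the three properties are compatible. Two restrictions on a spectrum are easy to see. It is closed under divisors, because a voter can be replaced by several identical ones. Moreover, membership of $n$ can be certified in time polynomial in $n$, because an anonymous function has a table of polynomial size. Our main result (Theorem \ref{main}) says that {\it there are no other restrictions}, even if all preferences are strict. Thus there is a domain on which a society of $n\ge2$ voters has a function with the three properties exactly when $n$ is prime, and another on which this happens exactly when $n$ is at most one million. The construction is effective, so the compatibility problem is undecidable (Corollary \ref{undec}).

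The proof has three ingredients. The first is a domain on which the three axioms force any prescribed finite list of relations among the outcomes of several social choice functions. The second is a non-manipulable function, with a fixed finite range, that keeps track of an unbounded integer encoded in the vote counts. This integer may then select the quota of a further binary vote, in a completely arbitrary way, without creating any incentive to lie. The third is a list of relations among such votes that can be satisfied only if a given machine accepts the number of voters.

\bigskip
Section 2 states the results, and Section 3 proves them. The proofs rely on no earlier work beyond textbook facts about Turing machines. Section 4 compares the results with known domain conditions and with a theorem of Larrauri \cite{L}, which is the closest precedent for the method.

\section{Results}

A {\bf domain} is a nonempty set $D$ of weak orderings of a finite set $A$ of alternatives. It is {\bf strict} if all its members are linear orderings. For the society $V=\{1,\dots,n\}$, a social choice function (scf) is a mapping $\phi:D^n\to A$.

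\begin{defin}
An scf $\phi$ is {\bf admissible} if it is:
\begin{itemize}
\item[] {\bf anonymous}: permuting the voters does not change its value;
\item[] {\bf unanimous}: $\phi(R,\dots,R)$ is a best alternative of $R$, for every $R\in D$;
\item[] {\bf non-manipulable}: $\phi(P)$ is at least as good as $\phi(R,P_{-v})$ according to $P_v$, for all $P\in D^n$, $v\in V$ and $R\in D$.
\end{itemize}
The {\bf spectrum} $\Sp(D)$ is the set of all $n\ge1$ for which an admissible $\phi:D^n\to A$ exists.
\end{defin}

On a strict domain, an admissible scf selects any alternative that all voters rank first. To see this, start from a constant profile and change the voters' orderings one at a time. Hence the usual definition of unanimity gives the same spectrum on strict domains.

A set $S$ of positive integers belongs to the class {\bf NE} if some nondeterministic Turing machine, running in time polynomial in $n$, accepts the string $1^n$ exactly when $n\in S$. By a theorem of Jones and Selman \cite{JS}, these are also the sets of sizes of the finite models of first-order sentences, which are called spectra in logic.

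\begin{theo}\label{main}
For a set $S$ of positive integers, the following are equivalent:
\begin{itemize}
\item[(a)] $S$ is the spectrum of a domain;
\item[(b)] $S$ is the spectrum of a strict domain;
\item[(c)] $S$ is nonempty, contains all positive divisors of its members, and belongs to {\rm NE}.
\end{itemize}
\end{theo}

The implication from (c) to (b) follows from the next statement.

\begin{theo}\label{effective}
Given a nondeterministic Turing machine $M$ and a polynomial bound on its running time, one can compute a strict domain $D$ such that
$$\Sp(D)=\{n\ge1:\ M \mbox{ accepts } 1^d \mbox{ for every divisor } d\ge2 \mbox{ of } n\}.$$
\end{theo}

\begin{ex}
{\sl Each of the following is the spectrum of a strict domain: the set $\{1,\dots,m\}$, for any $m$; the set $\{1,p\}$, for any prime $p$; the primes together with $1$; the powers of two; the squarefree numbers. There is also a strict domain that has admissible scfs for all societies if and only if Goldbach's conjecture is true. Its spectrum consists of the $n$ such that the conjecture holds up to $n$.}
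\end{ex}

\begin{corol}\label{undec}
For each of the following properties, no algorithm decides whether a given strict domain has it: an admissible scf exists (i) for every $n$; (ii) for every odd $n$; (iii) for infinitely many $n$; (iv) for some $n\ge2$.
\end{corol}

\dimo Given a Turing machine $T$, let $M$ accept $1^d$ when $T$, started on the empty tape, has not halted within $d$ steps. The spectrum given by Theorem \ref{effective} contains all positive integers if $T$ never halts, and is finite otherwise. This reduces the halting problem to (i), (ii) and (iii). For (iv), let $M$ accept $1^d$ when $T$ has halted within $d$ steps. The spectrum is $\{1\}$ if $T$ never halts, and contains all large primes otherwise.\eproof

\begin{oss}{\sl Two further consequences are worth recording.
\begin{enumerate}
\item Let $b(m)$ be the least positive integer such that every strict domain on $m$ alternatives with admissible scfs for all $n\le b(m)$ has them for all $n$. It is finite, since there are finitely many such domains. By Corollary \ref{undec}, it has no computable upper bound. Thus there is no general effective reduction of the problem to small societies.
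\item With two alternatives, allowing indifference raises the number of anonymous, non-manipulable scfs from $n+2$ to $2^{n+1}$ (see \cite{BRB}). By Theorem \ref{main}, allowing indifference does not enlarge the family of spectra.
\end{enumerate}}
\end{oss}

\section{Proofs}

We shall use non-manipulability in the following form.
\begin{itemize}
\item[(M)] When a voter switches to the ordering $R$, the new outcome is at least as good as the old one according to $R$.
\end{itemize}

We begin with the easy part of Theorem \ref{main}.

\begin{lem}\label{easy}
Every spectrum satisfies condition (c) of Theorem \ref{main}.
\end{lem}

\dimo Clearly $1\in\Sp(D)$. Let $\phi$ be admissible for $n$ voters and let $d$ divide $n$. Define an scf for $d$ voters by repeating each report $n/d$ times and applying $\phi$. It is anonymous and unanimous. It is non-manipulable by (M), applied as the copies of a false report are replaced one by one with the true ordering.

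An anonymous scf depends only on how many voters report each ordering. Its table therefore has at most $(n+1)^{|D|}$ entries. For fixed $D$, one can guess the table and check admissibility in time polynomial in $n$.\eproof

An {\bf environment} consists of a finite nonempty set $Y$ of outcomes, a finite nonempty set $\Omega$ of {\bf types}, and a linear ordering $\succ_\omega$ of $Y$ for each $\omega\in\Omega$. Admissible scfs $\Omega^n\to Y$ are defined as before. Different types may carry the same ordering, but this does not affect the spectrum: an scf on orderings can be applied to types, and an scf on types can be restricted to one representative of each ordering.

A profile $w\in\Omega^n$ is {\bf divided} if the voters disagree about every pair of distinct outcomes. At a divided profile, if all voters weakly prefer $y'$ to $y$, then $y'=y$.

\subsection{Constraints on scfs can be enforced by a domain}

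\begin{defin}
A {\bf system} is a finite list of environments together with a finite list of constraints. A {\bf constraint} consists of:
\begin{itemize}
\item environments $E(1),\dots,E(r)$ from the list, with $r\ge1$ and repetitions allowed;
\item a finite nonempty set $\Theta$, and maps $\rho_i:\Theta\to\Omega_{E(i)}$ for $i=1,\dots,r$;
\item a nonempty relation $Z\subseteq Y_{E(1)}\times\dots\times Y_{E(r)}$.
\end{itemize}
For $x\in\Theta^n$, write $\rho_ix$ for the profile $(\rho_i(x_v))_{v\in V}$. A {\bf solution for $n$} assigns to each environment $E$ an admissible scf $h_E$ for $n$ voters, in such a way that
\begin{equation}\label{respect}
\big(h_{E(1)}(\rho_1x),\dots,h_{E(r)}(\rho_rx)\big)\in Z
\end{equation}
for every constraint and every $x\in\Theta^n$. A {\bf weak solution} is defined in the same way, except that (\ref{respect}) is required only when all the profiles $\rho_ix$ are divided.
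\end{defin}

\begin{ex}\label{small}
{\sl Fix $d\ge2$. Take the environment with outcomes $0,1$ and two opposite types, and identify a profile with the coalition $X$ of the voters who prefer $1$. Impose the following constraint: whenever $V$ is partitioned into possibly empty sets $X_1,\dots,X_d$, the values $h(X_i)$ are not all equal. Here $\Theta=\{1,\dots,d\}$, and $\rho_i(\theta)$ prefers $1$ exactly when $\theta=i$.

If $d$ does not divide $n$, the quota majority method that chooses $1$ when $|X|>n/d$ is a solution. For $n=d$ there is no weak solution, by anonymity and the partition into singletons.}
\end{ex}

\begin{prop}\label{compile}
Given a system, one can compute a strict domain $D$ such that:
\begin{itemize}
\item[(i)] if the system has a solution for $n$, then $n\in\Sp(D)$;
\item[(ii)] if $n\ge2$ and $n\in\Sp(D)$, then the system has a weak solution for $n$.
\end{itemize}
\end{prop}

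The proof takes the rest of this subsection. After adding trivial constraints, we may assume that every environment occurs in some constraint. We then merge all constraints into one, by taking the product of the sets $\Theta$, the product of the relations $Z$, and all the maps $\rho_i$. This does not change the solutions. To obtain (ii) for the original system, it suffices to find admissible scfs $h_E$ with the following property for the merged constraint.
\begin{itemize}
\item[$(+)$] For every $x\in\Theta^n$ there is $z\in Z$ such that $z_i=h_{E(i)}(\rho_ix)$ for each $i$ for which $\rho_ix$ is divided.
\end{itemize}

\medskip\noindent{\sc The alternatives.}
We call $0,1,\dots,r$ {\bf classes}. The {\bf edges} are the pairs $\{0,i\}$ with $i\ge1$, and the pairs $\{i,j\}$ of distinct positive classes with $E(i)=E(j)$. The environment of such an edge is $E(i)$. A {\bf signature} is a nonempty subset of $\{0,\dots,r,*\}$, where $*$ is a new symbol. The alternatives of signature $T$ are:
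\begin{itemize}
\item the pairs $(T,z)$ with $z\in Z$, if $T=\{0\}$;
\item the pairs $(T,y)$ with $y\in Y_{E(i)}$, if $i\ge1$ and $T$ is $\{i\}$ or an edge containing $i$;
\item a single alternative, also denoted by $T$, in every other case.
\end{itemize}

\medskip\noindent{\sc The ordinary types.}
Those of class $0$ are the pairs $(0,\theta)$ with $\theta\in\Theta$. Those of class $i\ge1$ are the pairs $(i,\omega)$ with $\omega\in\Omega_{E(i)}$. An ordinary type of class $c$ has signature $\{c\}$.

Let $W$ be an edge. Every alternative, and every ordinary type, whose signature is contained in $W$ has a {\bf $W$-projection} in the environment of $W$. It is the second component, with one exception: for $W=\{0,i\}$, the alternative $(\{0\},z)$ projects to $z_i$, and the type $(0,\theta)$ projects to $\rho_i(\theta)$.

An ordinary type of class $c$ groups the alternatives into blocks, putting those of signature $T$ in the block $W=T\cup\{c\}$. It prefers blocks with smaller $|W|$, and puts $\{c,*\}$ first among the blocks with $|W|=2$. Inside a block it proceeds as follows, remaining ties being broken arbitrarily.
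\begin{itemize}
\item If $W=\{c\}$, the type $(i,\omega)$ uses $\succ_\omega$. The type $(0,\theta)$ orders $Z$ lexicographically, using $\succ_{\rho_1(\theta)},\dots,\succ_{\rho_r(\theta)}$.
\item If $W$ is an edge, it compares the $W$-projections of the alternatives according to its own $W$-projection. For equal projections, the alternative of signature $W$ comes first.
\item In every other case, the alternative $W$ comes first.
\end{itemize}

\medskip\noindent{\sc The auxiliary types.}
These are all pairs $(\Sigma,\succ)$, where $\Sigma$ is a signature containing $*$, called the signature of the type, and $\succ$ is a linear ordering of the alternatives such that:
\begin{itemize}
\item[(A)] for each signature $W\supseteq\Sigma$, the alternative $W$ is above every other alternative whose signature $T$ satisfies $T\cup\Sigma\supseteq W$.
\end{itemize}
For instance, (A) holds if the supersets of $\Sigma$ are listed by increasing size and all other alternatives follow. Put $o=\{*\}$ and $k_c=\{c,*\}$. For each class $c$ we can therefore choose:
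\begin{itemize}
\item a type $F_c$ of signature $o$, whose ordering begins with $o,k_c$;
\item a type $L_c$ of signature $k_c$, whose ordering begins with $k_c$ and ends with $o$.
\end{itemize}
Let $H_c$ be obtained from $L_c$ by raising $o$ to second place. Let $G_c$ be obtained from $F_c$ by moving to the bottom, in the same relative order, all alternatives whose signature contains $c$. Both changes preserve (A). Indeed, for $\Sigma=k_c$ only $k_c$ is required to be above $o$, and for $\Sigma=o$ the conditions $c\in W$ and $T\cup\Sigma\supseteq W$ imply $c\in T$.

The domain $D$ consists of the orderings of all ordinary and auxiliary types. As noted above, we may work with types instead of orderings.

\bigskip\noindent{\sc proof} {\bf of Proposition \ref{compile}(i)}:
Let $(h_E)$ be a solution. At any profile, let $T$ be the union of the signatures of the voters. We choose an alternative of signature $T$. If $T=\{0\}$, we take the tuple in (\ref{respect}). If $T=\{i\}$, we apply $h_{E(i)}$. If $T$ is an edge with environment $E$, we apply $h_E$ to the $T$-projection of the profile. Otherwise there is only one possibility.

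This scf is anonymous. It is unanimous because the $h_E$ are, and because (A) makes $\Sigma$ the top of an auxiliary type of signature $\Sigma$.

Suppose a voter of signature $\Sigma$ obtains signature $W$ by telling the truth and signature $T$ by lying. Then $T\cup\Sigma\supseteq W$. An auxiliary voter does not gain, by (A). An ordinary voter loses unless both outcomes lie in the block $W$, so assume that they do. If $W$ is a singleton, the lie is a type of the same class, and there is no gain because the $h_E$ are non-manipulable. If $W$ is an edge with environment $E$, the $W$-projections of the two outcomes are the values of $h_E$ at the two projected profiles. Hence the projection does not improve, and for equal projections the truthful outcome comes first. In the remaining case the truthful outcome is the best of its block.\eproof

For the converse, we first show that the axioms leave no freedom in the choice of the signature.

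\begin{lem}\label{support}
Let $\phi$ be admissible, with $n\ge2$. At every profile of ordinary types, the signature of the outcome is the set of the classes that are present.
\end{lem}

\dimo Call a type {\it friendly} if it ranks $o$ first, and {\it hostile} if it ranks $o$ last. By (M), a switch to a friendly type preserves the outcome $o$, and a switch to a hostile type keeps an outcome different from $o$ different from $o$. By anonymity and unanimity, there is therefore $q\in\{1,\dots,n\}$ such that, at profiles of friendly and hostile types, $o$ is chosen exactly when fewer than $q$ voters are hostile. Below, exponents denote repetitions of a type.

\medskip
CLAIM: if $y$ is a list of $q-1$ hostile types, $F$ is friendly and $c$ is a class, then $\phi(y,L_c,F^{n-q})=k_c$.

We have $\phi(y,F^{n-q+1})=o$. By (M), both $\phi(y,H_c,F^{n-q})$ and $\phi(y,H_c^{n-q+1})$ lie in $\{k_c,o\}$. The second of these is not $o$, since its profile is reached from $H_c^n$ by switches to hostile types. Hence it is $k_c$, and so is $\phi(y,L_c,H_c^{n-q})$.

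Switching the last $n-q$ voters to $F_c$ gives an outcome in $\{o,k_c\}$. As $q$ voters are hostile, $\phi(y,L_c,F_c^{n-q})=k_c$. By (M), $\phi(y,H_c,F_c^{n-q})=k_c$. It follows that $\phi(y,H_c,F^{n-q})\ne o$, because switches from $F$ to $F_c$ would preserve $o$. So $\phi(y,H_c,F^{n-q})=k_c$, and a switch from $H_c$ to $L_c$ proves the claim.

\medskip
If $q\ge2$, the claim and anonymity show that $\phi(L_0^{q-1},L_1,F_0^{n-q})$ equals both $k_0$ and $k_1$. Thus $q=1$, and $\phi(L_c,G_c^{n-1})=k_c$.

Let $R$ be an ordinary type of class $c$. By (M), $\phi(R,G_c^{n-1})$ is at least as good as $k_c$ for $R$, so its signature contains $c$. The same is then true at every profile in which $R$ occurs. Otherwise, switching all the other voters to $G_c$ would keep $c$ out of the signature. Hence the signature contains every class that is present.

Finally, given a profile $P$ of ordinary types, start from $(P_1,\dots,P_1)$ and let voters $2,\dots,n$ switch in turn to their types in $P$. Initially the signature equals the set $U$ of the classes present. Suppose this is so before a voter switches to a type of class $c$. Since voter $1$ does not move, the classes present afterwards are $U\cup\{c\}$, and the new signature contains this set. If it were larger, the new type would prefer the old outcome, contrary to (M).\eproof

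\noindent{\sc proof} {\bf of Proposition \ref{compile}(ii)}:
Let $\phi$ be admissible, and let $W=\{c,c'\}$ be an edge. Let $P$ be a profile of class $c$ and $P'$ a profile of class $c'$, with the same $W$-projection $w$. By Lemma \ref{support}, $\phi(P)$ and $\phi(P')$ have $W$-projections, say $y$ and $y'$.

\medskip
CLAIM: if $w$ is divided, then $y=y'$.

Call a profile {\it mixed} if each voter $v$ reports $P_v$ or $P'_v$, and both classes occur. Its outcome has signature $W$. The types $P_v$ and $P_v'$ order the alternatives of signature $W$ identically. Hence two mixed profiles that differ in one voter have the same outcome.

If $n\ge3$, the mixed profiles are connected by such changes, so they have a common outcome $(W,y^*)$. When $v$ alone switches from $P_v$ to $P'_v$, (M) gives $y^*\succeq_{w_v}y$. This holds for every $v$, so $y^*=y$. Symmetrically, $y^*=y'$.

If $n=2$, the orderings of $w_1$ and $w_2$ are opposite. Writing $\phi(P_1',P_2)=(W,y^*)$, we get $y^*\succeq_{w_1}y$ and $y^*\succeq_{w_2}y'$, whence $y'\succeq_{w_1}y$. Exchanging $P$ and $P'$ gives the reverse comparison. The claim is proved.

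\medskip
For $i\ge1$, define $h_i$ by $\phi\big((i,w_1),\dots,(i,w_n)\big)=(\{i\},h_i(w))$. It is an admissible scf for $E(i)$. By the claim, $h_i$ and $h_j$ agree at divided profiles whenever $E(i)=E(j)$. Let $h_E$ be any $h_i$ with $E(i)=E$. Given $x\in\Theta^n$, the outcome at the corresponding profile of class $0$ is $(\{0\},z)$ for some $z\in Z$. The claim for the edges $\{0,i\}$ now gives $(+)$.\eproof

\subsection{A non-manipulable counter}

Throughout this subsection $N=n/5$, which need not be an integer. A coalition is {\bf proper} if it is neither empty nor equal to $V$.

The {\bf sign environment} has outcomes $-1,0,1$ and two types, one preferring larger and one preferring smaller outcomes. A profile is identified with the coalition $X$ of the voters of the first type. It is divided exactly when $X$ is proper. We impose two constraints, of the kind seen in Example \ref{small}:
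\begin{itemize}
\item[(S1)] in every partition of $V$ into four sets, some set has value $1$;
\item[(S2)] in every partition of $V$ into five sets, either all values are $0$, or both $1$ and $-1$ occur.
\end{itemize}

\begin{lem}\label{sign}
The scf $X\mapsto\sgn(|X|-N)$ is a solution of (S1) and (S2). For $n\ge5$ it is the only weak solution.
\end{lem}

\dimo The first statement is clear. A weak solution is a nondecreasing function $h$ of $|X|$ with $h(0)=-1$. A partition into four nearly equal sets gives $h(\lceil n/4\rceil)=1$.

If $h$ has zeros, they form an integer interval $[l,l']$ with $1\le l\le l'<n/4$. Apply (S2) to the sizes $(l,l,l,l,n-4l)$ and $(l',l',l',l',n-4l')$. In both cases the fifth value must be zero, so $l+4l'\le n\le 4l+l'$. Hence $l=l'=N$, as required. If $h$ has no zero, a partition into five nearly equal sets gives $h(\lfloor N\rfloor)=-1$ and $h(\lceil N\rceil)=1$, and the conclusion again follows.\eproof

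Let $\Lambda$ be the set of $29$ types
$$a_0,a_1,a_2,a_3,\qquad b_0,b_1,b_2,b_3,\qquad t_1,\dots,t_{20},\qquad \iota.$$
A {\bf register} is a profile $u\in\Lambda^n$. It is {\bf full} if all types occur in it. We write $\#\omega$ for the number of voters of type $\omega$, and $\#G$ for the number whose type lies in $G\subseteq\Lambda$. Reading the subscripts of $a$ and $b$ modulo $4$, define for $j\in\mathbb Z$ the {\bf readings}
$$(\alpha_j,\beta_j)=\left\{\begin{array}{ll}(\#a_j,\ \#b_j),&\mbox{if $j$ is even,}\\ (N-\#a_j,\ N-\#b_j),&\mbox{if $j$ is odd.}\end{array}\right.$$
The $\alpha$'s will be four approximate measurements of a unit of length, and the $\beta$'s four approximate measurements of a position.

\begin{defin}
A register is {\bf valid} if $\alpha_1>0$, $\ \#t_1+\dots+\#t_{20}\le\alpha_1$, and
$$0\le\alpha_j-\alpha_i\le\#t_l,\qquad 0\le\beta_j-\beta_i\le\#t_l$$
for all even $i$, all odd $j$ and all $l$.
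\end{defin}

Each of these conditions compares some $\#G$ with $N$. For example, $\alpha_j-\alpha_i\le\#t_l$ means $\#\{a_i,a_j,t_l\}\ge N$. Validity is thus a fixed test, independent of $n$, on the {\bf sign vector} $\big(\sgn(\#G-N)\big)_G$, where $G$ ranges over the nonempty sets $G\subsetneq\Lambda$.

In a valid register some $\#t_l$ is at most $\alpha_1/20$. Hence any two $\alpha$'s, and any two $\beta$'s, differ by at most $\alpha_1/20$. In particular all $\alpha$'s are positive, and we can define
$$K=\max\{k\in\mathbb Z:\alpha_k\ge2^k\},\qquad \delta=2^{K-1},\qquad J=\max\{j\in\mathbb Z:\beta_j\ge j\delta\}.$$
We call $J=J(u)$ the {\bf value} of the register. It belongs to $\mathbb N=\{0,1,\dots\}$, since $\beta_0\ge0$. From $2\delta\le\alpha_K\le1.05\,\alpha_1$ and $4\delta>\alpha_{K+1}\ge0.95\,\alpha_1$ we get
\begin{equation}\label{scale}
1.9\,\delta<\alpha_1<4.25\,\delta.
\end{equation}
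So any two $\beta$'s differ by less than $\delta/4$. Comparing with $\beta_J$ and $\beta_{J+1}$ gives
\begin{equation}\label{position}
J-\tfrac14<\beta_i/\delta<J+\tfrac54\qquad\mbox{for all } i.
\end{equation}

The next lemma is the step that allows us to work with strict preferences only.

\begin{lem}\label{counter}
There is an environment with types $\Lambda$, independent of $n$, and for each $n$ an admissible scf $\kappa$ on it, such that:
\begin{itemize}
\item[(i)] each outcome contains a sign vector, and $\kappa(u)$ contains that of $u$;
\item[(ii)] if two valid registers $u,u'$ differ in at most one voter and $\kappa(u)=\kappa(u')$, then $J(u)=J(u')$;
\item[(iii)] every full register is divided, and no constant register is valid.
\end{itemize}
\end{lem}

\dimo An outcome consists of a vector of signs indexed by the sets $G$, followed by two residues modulo $4$. Both residues are required to be $0$ if the vector fails the validity test. Let $\kappa(u)$ consist of the sign vector of $u$, followed, when $u$ is valid, by the residues of $K$ and $J$.

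All types compare outcomes lexicographically, in the same order of coordinates: the signs, then the first residue, then the second. In the coordinate $G$, the types in $G$ prefer larger signs and the other types prefer smaller signs.

Say that $\omega$ {\it supports} $\alpha_j$ if $j$ is even and $\omega=a_j$, or if $j$ is odd and $\omega\ne a_j$. By lying, a voter cannot raise a reading that her type supports, and cannot lower a reading that it does not support. For the first residue, give $\omega$ a linear ordering of $\mathbb Z_4$ in which
\begin{equation}\label{orient}
j\mbox{ is above }j-1\quad\Longleftrightarrow\quad\omega\mbox{ supports }\alpha_j .
\end{equation}
Such an ordering exists. Every type supports some odd reading and fails to support some even reading, so the four comparisons do not form a cycle. The second residue is treated in the same way, with $b_j$ and $\beta_j$.

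Suppose a voter of type $\omega$ changes $u$ into $u'$ by lying. No sign improves for her. Thus she loses unless the sign vectors coincide, and we assume that they do. If the registers are invalid, the outcome is unchanged. Suppose they are valid, and mark the quantities of $u'$ with primes.

At most two counts have changed, so one of the four $\alpha$'s has the same value $\alpha$ in both registers. Then $\alpha_1,\alpha_1'\le\alpha/0.95$, and all the $\alpha$'s of both registers lie within $\alpha/19$ of $\alpha$. This interval contains at most one power of two. Consequently, if $K\ne K'$, the interval contains some $2^k$, we have $\{K,K'\}=\{k-1,k\}$, and $k$ belongs to the register with the larger reading $\alpha_k$. That register is $u$ exactly when $\omega$ supports $\alpha_k$. By (\ref{orient}), the voter strictly prefers $\kappa(u)$.

If $K=K'$, the registers have the same $\delta$. They also share one of the four $\beta$'s, so all their $\beta$'s lie within $\delta/4$ of a common number. This interval contains at most one multiple of $\delta$. The same argument shows that either $J=J'$, or $|J-J'|=1$ and the voter strictly prefers $\kappa(u)$. This proves non-manipulability and (ii). Anonymity and (i) are clear.

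Validity requires $\#\{a_0,a_1,t_1\}\ge N$ and $\#\{a_2,a_3,t_2\}\ge N$, so a constant register is invalid. Its sign vector is the best one for the common type, and only one outcome has that vector. Hence $\kappa$ is unanimous.

Finally, any two values of any coordinate are ranked oppositely by two types. This is clear for the signs. For the first residue, $a_j$ and $\iota$ disagree on $\{j-1,j\}$. Moreover, (\ref{orient}) forces the ordering $1,0,3,2$ for $a_0$ and $3,2,1,0$ for $a_2$, and these disagree on $\{0,2\}$ and on $\{1,3\}$. The second residue is analogous. Looking at the first coordinate in which two outcomes differ, we see that a full register is divided.\eproof

For $r\ge1$, the {\bf quota environment of arity $r$} has types $\Lambda^r\times\{0,1\}$. A profile is written $(u_1,\dots,u_r;X)$, where the $u_i$ are registers and $X$ is the coalition of the voters whose last component is $1$. An outcome consists of $r$ outcomes from Lemma \ref{counter}, followed by a {\bf bit}. The bit must be $0$ unless all $r$ sign vectors pass the validity test. The type $(\omega_1,\dots,\omega_r,\xi)$ compares outcomes lexicographically: it uses $\succ_{\omega_1},\dots,\succ_{\omega_r}$, and last it prefers the bit $\xi$.

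\begin{lem}\label{quota}
Let $q:\mathbb N^r\to\{0,\dots,n+1\}$ be arbitrary. Consider the scf that returns $\kappa(u_1),\dots,\kappa(u_r)$, with bit $1$ exactly when all $u_i$ are valid and
$$|X|\ge q\big(J(u_1),\dots,J(u_r)\big).$$
This scf is admissible. Moreover, if all $u_i$ are full and $X$ is proper, the profile is divided.
\end{lem}

\dimo A lie improves no $\kappa(u_i)$, so it is harmful if it changes one of them. If it changes none, then by Lemma \ref{counter} either the bit stays $0$ because some register is invalid, or the quota stays the same. In neither case does the liar gain. Anonymity is clear. At a constant profile each $\kappa(u_i)$ is best and fails the validity test, so the outcome is best. The last assertion follows from Lemma \ref{counter}(iii).\eproof

We also need many registers whose values can be compared by means of signs alone. A valid register is {\bf initial} if $\beta_0\le\alpha_1$, that is, if $\#\{a_1,b_0\}\le N$. Let
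$$\Delta=\{(\omega,\omega):\omega\in\Lambda\}\cup\{(b_1,b_0),(b_3,b_2)\}.$$
A valid register $u'$ {\bf follows} a valid register $u$ if $(u_v,u'_v)\in\Delta$ for every voter $v$, and
\begin{equation}\label{follows}
\alpha_0\le\beta_1'-\beta_0\le\alpha_0+\alpha_2 .
\end{equation}
The first inequality says that at most $N$ voters have one of the pairs $(a_0,a_0)$, $(b_0,b_0)$, $(b_1,b_1)$. The second says that at least $N$ voters have one of these pairs or $(a_2,a_2)$.

\begin{lem}\label{ladder}
If $u$ is initial, then $J(u)<10$. If $u'$ follows $u$, then $1\le J(u')-J(u)\le10$. For $n\ge200$ and $m=\lfloor n/200\rfloor$, there are full valid registers $u^1,\dots,u^m$ such that $u^1$ is initial and each of the others follows the preceding one.
\end{lem}

\dimo For an initial register, (\ref{scale}) and (\ref{position}) give $J<4.5$. If $u'$ follows $u$, the two registers have the same $\alpha$'s, hence the same $\delta$. Since $0.95\,\alpha_1\le\alpha_0,\alpha_2\le\alpha_1$, (\ref{scale}) and (\ref{follows}) give $1.8<(\beta_1'-\beta_0)/\delta<8.5$. By (\ref{position}), this ratio differs from $J'-J$ by less than $3/2$.

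Put $N_0=\lfloor N\rfloor$. In $u^k$ take one voter of each type $t_l$, and
$$\#a_0=\#a_2=20,\quad \#a_1=\#a_3=N_0-20,\quad \#b_0=\#b_2=20k,\quad \#b_1=\#b_3=N_0-20k.$$
The remaining $n-4N_0-20$ voters have type $\iota$. All these counts are positive. Each odd reading exceeds the corresponding even ones by $N-N_0\in[0,1)$, so $u^k$ is valid, and $u^1$ is initial. We pass from $u^k$ to $u^{k+1}$ by moving $20$ voters from $b_1$ to $b_0$ and $20$ from $b_3$ to $b_2$. Then $\beta_1'-\beta_0=20+N-N_0$, which satisfies (\ref{follows}).\eproof

\subsection{From logical formulas to constraints}

A {\bf theory} is a finite set of quantifier-free formulas built from relation symbols of positive arity, without equality. A model must satisfy them for all values of the variables. The symbols always include $\Zero$ and $\Dv$, which are unary, and $\Succ$, which is binary.

A model is {\bf $n$-standard} if its universe is $\mathbb N$, the symbols $\Zero$ and $\Succ$ denote zero and the successor relation, and $\Dv$ denotes the set of divisors of $n$. In any model, a {\bf chain of length $\ell$} is a sequence $e_0,\dots,e_\ell$, not necessarily of distinct elements, such that $\Zero(e_0)$ and $\Succ(e_i,e_{i+1})$ for all $i<\ell$.

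\begin{prop}\label{logic}
Given a theory $\Phi$ and an integer $c\ge1$, one can compute a system such that:
\begin{itemize}
\item[(i)] if $\Phi$ has an $n$-standard model, the system has a solution for $n$;
\item[(ii)] if $n\ge10^8$ and the system has a weak solution for $n$, then $\Phi$ has a model containing a chain $e_0,\dots,e_{n^c}$ with $\Dv(e_n)$.
\end{itemize}
\end{prop}

\dimo We modify $\Phi$ in three steps. At each step we describe how an $n$-standard model of $\Phi$ gives an {\it intended interpretation} of the modified formulas.

\medskip\noindent{\sc Step 1: formulas that recognize the number of voters.}
We allow two variables $X,X'$ ranging over coalitions. We add a binary symbol $\Eq$, and a symbol $\Qu(d,j;X)$ whose last argument is a coalition. Abbreviating $\Zero(z)\wedge\Succ(z,i)$ by $\eta$, we add the formulas
\begin{align}
&\Zero(x)\wedge\Zero(y)\to\Eq(x,y),\notag\\
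&\Eq(x,y)\wedge\Succ(x,x')\wedge\Succ(y,y')\to\Eq(x',y'),\label{d1}\\
&\Eq(d,d')\wedge\Eq(j,j')\to\big[\Qu(d,j;X)\leftrightarrow\Qu(d',j';X)\big],\label{d2}\\
&\eta\wedge\Succ(j,j')\wedge\big[\Qu(d,j;X)\leftrightarrow\Qu(d,i;X'\setminus X)\big]\notag\\
&\hspace{4.5cm}\to\big[\Qu(d,j';X\cup X')\leftrightarrow\Qu(d,j;X)\big],\label{d3}\\
&\eta\wedge\Succ(j,d)\wedge\big[\Qu(d,j;X)\leftrightarrow\Qu(d,i;V\setminus X)\big]\to\Dv(d).\label{d4}
\end{align}
In the intended interpretation, $\Eq$ is equality and $\Qu(d,j;X)$ means $d|X|-jn>0$. Only the last two formulas need checking, and in both $\eta$ gives $i=1$. Formula (\ref{d3}) holds because a sum of two positive numbers is positive, and a sum of two nonpositive numbers is nonpositive. In (\ref{d4}) we have $d=j+1$, so $d|X|-jn$ and $d|V\setminus X|-n$ add up to zero. If both or neither are positive, both vanish, and $d$ divides $n$.

\medskip\noindent{\sc Step 2: numbers represented by tuples.}
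Introduce a unary symbol $\Zero_0$ and binary symbols $\Succ_0$ and $\Step$. For tuples $x,y,x',y'$ of $2^l$ variables, define recursively the abbreviations
\begin{align*}
\Zero_{l+1}(x,y)&:=\Zero_l(x)\wedge\Zero_l(y),\\
\Succ_{l+1}\big((x,y),(x',y')\big)&:=\big[\Succ_l(x',x)\wedge\Succ_l(y,y')\big]\\
&\qquad\vee\big[\Zero_l(x)\wedge\Succ_l(y,x')\wedge\Zero_l(y')\big].
\end{align*}
In all the formulas obtained so far, replace every variable other than $X,X'$ by a tuple of $2^c$ variables, enlarging the arities accordingly. Replace $\Zero$ and $\Succ$ by $\Zero_c$ and $\Succ_c$. Then add the following formula in eleven single variables:
\begin{equation}\label{ten}
\bigwedge_{i=0}^{9}\Step(x_i,x_{i+1})\ \to\ \bigvee_{i=1}^{10}\Succ_0(x_0,x_i).
\end{equation}

In the intended interpretation, $x\in\mathbb N$ represents the number $\lfloor x/10\rfloor$. The symbols $\Zero_0$ and $\Succ_0$ denote zero and successor for the represented numbers, and $\Step(x,x')$ means $1\le x'-x\le10$. Formula (\ref{ten}) holds: one step raises the represented number by at most one, and ten steps raise it by at least one.

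A pair of tuples that represent $i$ and $j$ represents $\binom{i+j+1}{2}+j$, which is Cantor's enumeration of $\mathbb N^2$. By induction, $\Zero_l$ and $\Succ_l$ denote zero and successor for the represented numbers. All remaining symbols are evaluated at the represented numbers, so all formulas remain true.

\medskip\noindent{\sc Step 3: a coalition argument for every symbol.}
Give each symbol $R\ne\Qu$ an additional coalition argument, filled by $X$ in all its occurrences. For each such $R$, add the formula
\begin{equation}\label{indep}
R(\bar x;X)\leftrightarrow R(\bar x;X').
\end{equation}
The intended interpretation ignores the new argument. Call the resulting set of formulas $\Psi$. In the intended interpretation, every symbol now has the form
\begin{equation}\label{form}
R(\bar x;X)\iff|X|\ge q_R(\bar x),\qquad\mbox{with } q_R(\bar x)\in\{0,\dots,n+1\}.
\end{equation}
For $R\ne\Qu$, only the quotas $0$ and $n+1$ are needed.

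\medskip\noindent{\sc The system.}
It contains the sign environment, with (S1) and (S2). For each symbol $R$ of $\Psi$, it contains a separate copy of the quota environment whose arity is the number of arguments of $R$ other than the coalition.

A formula of $\Psi$ with $k$ variables other than $X,X'$ gives a constraint with $\Theta=\Lambda^k\times\{0,1\}^2$. An element of $\Theta^n$ is an assignment of registers to these variables and of coalitions to $X$ and $X'$. The constraint evaluates the scf of the sign environment at every coalition that enters the sign vector of one of the $k$ registers. It also evaluates, for each atom of the formula, the scf of its symbol at its arguments. All these profiles are obtained voter by voter from $\Theta$, as the definition requires. The relation is the following.
\begin{itemize}
\item[(C1)] If the $k$ vectors of signs pass the validity test, the formula is true when each atom is given the value of the corresponding bit.
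\end{itemize}
There are two more constraints, with $\Theta=\Lambda\times\{0,1\}$ and $\Theta=\Delta\times\{0,1\}$ respectively. Their hypotheses are also tested in the sign environment, using the descriptions that precede Lemma \ref{ladder}.
\begin{itemize}
\item[(C2)] If the signs say that $u$ is valid and initial, the bit of $\Zero_0(u;X)$ is $1$.
\item[(C3)] If the signs say that $u,u'$ are valid and $u'$ follows $u$, the bit of $\Step(u,u';X)$ is $1$.
\end{itemize}
All these relations are nonempty, and the system does not depend on $n$.

\medskip\noindent{\sc Proof of (i).}
Use $\sgn(|X|-N)$ in the sign environment. For the symbol $R$, use the scf of Lemma \ref{quota} with the quota function $q_R$ from (\ref{form}). At valid registers, each bit is the intended truth value of its atom at the values of the registers. Hence (C1) holds. Lemma \ref{ladder} gives (C2) and (C3).

\medskip\noindent{\sc Proof of (ii).}
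Take a weak solution. By Lemma \ref{sign}, its signs are the true ones. Let $\mathcal U$ be the set of full valid registers. For registers in $\mathcal U$ and a proper coalition, declare an atom true when its bit is $1$. Such a profile is divided by Lemma \ref{quota}. The coalitions used in the sign tests are proper, because the registers are full. By (C1), each formula of $\Psi$ therefore holds on $\mathcal U$ whenever the coalitions in its atoms are proper. For the same reasons, (C2) and (C3) apply on $\mathcal U$ when $X$ is proper.

By (\ref{indep}), the symbols other than $\Qu$ are ordinary relations on $\mathcal U$. Thus $\mathcal U^{2^c}$, with $\Zero_c$ and $\Succ_c$, is a model of $\Phi$.

Take $u^1,\dots,u^m$ from Lemma \ref{ladder}. We have $\Zero_0(u^1)$ and $\Step(u^k,u^{k+1})$ for all $k<m$. By (\ref{ten}), for every $k\le m-10$ there is $k'\in\{k+1,\dots,k+10\}$ with $\Succ_0(u^k,u^{k'})$. We obtain a chain for $\Zero_0,\Succ_0$ of length
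$$\ell_0\ge n/2000-2\ge2\sqrt n.$$
Now suppose $f_0,\dots,f_\ell$ is a chain for $\Zero_l,\Succ_l$. The pairs $(f_i,f_j)$ with $i+j\le\ell$, listed in Cantor's order, form a chain for $\Zero_{l+1},\Succ_{l+1}$. Its length is $\binom{\ell+2}{2}-1\ge\ell^2/2$. After $c$ rounds we have a chain $e_0,e_1,\dots$ in our model, of length at least
$$2(\ell_0/2)^{2^c}\ge n^{2^{c-1}}\ge n^c.$$

It remains to prove $\Dv(e_n)$. A permutation $\sigma$ of the voters acts on registers, on tuples of registers and on coalitions. It preserves $\mathcal U$ and, by anonymity, the truth of atoms. Hence $\sigma e_0,\sigma e_1,\dots$ is also a chain. By (\ref{d1}) and the formula above it, $\Eq(e_i,\sigma e_i)$ holds for every $i$. For a proper coalition $X$, anonymity and (\ref{d2}) give
$$\Qu(e_n,e_j;X)\iff\Qu(\sigma e_n,\sigma e_j;\sigma X)\iff\Qu(e_n,e_j;\sigma X).$$
So this truth value depends only on $j$ and $|X|$. For $1\le j\le n-1$, let $\tau_j$ be its value when $|X|=j$.

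For $j\le n-2$, apply (\ref{d3}) with $z=e_0$, $i=e_1$, $d=e_n$, the elements $e_j,e_{j+1}$, a coalition $X$ of size $j$, and a singleton $X'$ outside $X$. It shows that $\tau_j=\tau_1$ implies $\tau_{j+1}=\tau_j$. Hence $\tau_{n-1}=\tau_1$. Formula (\ref{d4}), applied to $e_{n-1},e_n$ and a coalition of size $n-1$, now gives $\Dv(e_n)$.\eproof

\subsection{Divisor-closed sets in NE are spectra}

Let $M$ be as in Theorem \ref{effective}. The next lemma is a version of the usual description of a computation by a tableau, which goes back to Cook \cite{C}.

\begin{lem}\label{machine}
One can compute a theory $\Phi$ and an integer $c\ge1$ such that:
\begin{itemize}
\item[(i)] if $M$ accepts $1^d$ for every divisor $d\ge2$ of $n$, then $\Phi$ has an $n$-standard model;
\item[(ii)] if $n\ge2$ and a model of $\Phi$ has a chain $e_0,\dots,e_{n^c}$ with $\Dv(e_n)$, then $M$ accepts $1^n$.
\end{itemize}
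\end{lem}

\dimo By the standard simulations we can compute $c$ and a nondeterministic machine $M'$ with the following properties. It has one tape, with cells $0,1,\dots$ and blank symbol $\sqcup$. It starts on cell $0$ in state $s_0$, moves one cell at each step, and never tries to leave the tape. If $d=1$ or $M$ accepts $1^d$, it has an infinite computation on $1^d$. For all other $d\ge2$, each of its computations on $1^d$ stops after fewer than $d^c$ steps.

We use a binary symbol $\Less$, and ternary symbols $\Sym_\gamma$, $\Head_s$ and $\Do_I$ for the tape symbols $\gamma$, states $s$ and instructions $I$ of $M'$. Their arguments $(d,t,p)$ stand for the input length, the time and the cell. The order and the initial configuration are described by
\begin{gather*}
\Succ(x,y)\to\Less(x,y),\qquad \Less(x,y)\wedge\Less(y,z)\to\Less(x,z),\\
\Zero(z)\wedge\Less(p,d)\to\Sym_1(d,z,p),\qquad \Zero(z)\to\Sym_\sqcup(d,z,d),\\
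\Zero(z)\wedge\Less(d,p)\to\Sym_\sqcup(d,z,p),\qquad \Zero(z)\wedge\Dv(d)\to\Head_{s_0}(d,z,z).
\end{gather*}
For each $s$ and $\gamma$ we add
$$\Head_s(d,t,p)\wedge\Sym_\gamma(d,t,p)\to\bigvee_I\Do_I(d,t,p),$$
where $I$ ranges over the instructions available in state $s$ on reading $\gamma$. An empty disjunction is false.

Finally, let $I$ write $\gamma'$ and enter state $s'$. Let $\mu_I$ be $\Succ(p,p')$ if $I$ moves right, and $\Succ(p',p)$ if it moves left. Abbreviating $\Do_I(d,t,p)\wedge\Succ(t,t')$ by $\chi_I$, we add, for all $I$ and $\gamma$,
\begin{gather*}
\chi_I\to\Sym_{\gamma'}(d,t',p),\qquad \chi_I\wedge\mu_I\to\Head_{s'}(d,t',p'),\\
\chi_I\wedge\big[\Less(x,p)\vee\Less(p,x)\big]\wedge\Sym_\gamma(d,t,x)\to\Sym_\gamma(d,t',x).
\end{gather*}

For (i), let $\Less$ be the usual order. For each divisor $d$ of $n$, let the ternary symbols describe an infinite computation on $1^d$. For every other $d$, let the tape keep its initial content, and let all $\Head_s$ and $\Do_I$ be false.

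For (ii), note that $\Less(e_i,e_j)$ holds whenever $i<j$. Say that a configuration is recorded at time $t$ if $\Head_s(e_n,e_t,e_p)$ holds for its state $s$ and head position $p$, and $\Sym_\gamma(e_n,e_t,e_i)$ holds for the content $\gamma$ of each cell $i\le n^c$. Since $\Dv(e_n)$, the initial configuration on $1^n$ is recorded at time $0$. Suppose a configuration reached in $t<n^c$ steps is recorded at time $t$. Its head position is at most $t$. The disjunction provides an available instruction, and the last three formulas show that the resulting configuration is recorded at time $t+1$. Thus $M'$ has a computation of $n^c$ steps on $1^n$, and $M$ accepts $1^n$.\eproof

\noindent{\bf Completion of the proof of Theorems \ref{effective} and \ref{main}}:

Apply Proposition \ref{logic} to the theory and the exponent of Lemma \ref{machine}. For every $d$ with $2\le d<10^8$ such that $M$ does not accept $1^d$, add to the resulting system a separate copy of Example \ref{small}. These values of $d$ can be computed, because the running time of $M$ is bounded. Let $D$ be the strict domain that Proposition \ref{compile} associates with the enlarged system.

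Suppose $M$ accepts $1^d$ for every divisor $d\ge2$ of $n$. By Lemma \ref{machine}(i) and Proposition \ref{logic}(i), the first part of the system has a solution for $n$. So does each added part, since its number $d$ does not divide $n$. Hence $n\in\Sp(D)$.

Conversely, let $n\in\Sp(D)$ and let $d\ge2$ divide $n$. By Lemma \ref{easy}, $d\in\Sp(D)$, so the system has a weak solution for $d$. If $d<10^8$, then $M$ accepts $1^d$, since otherwise Example \ref{small} would exclude a weak solution. If $d\ge10^8$, then $M$ accepts $1^d$ by Proposition \ref{logic}(ii) and Lemma \ref{machine}(ii). This proves Theorem \ref{effective}.

In Theorem \ref{main}, (b) trivially implies (a), and (a) implies (c) by Lemma \ref{easy}. If $S$ satisfies (c), apply Theorem \ref{effective} to a machine for $S$. Since $S$ contains $1$ and is closed under divisors, the resulting spectrum is $S$.\eproof

\section{Comparison with earlier work}

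{\bf Domain conditions.}
Nehring and Puppe (\cite{NP1}, \cite{NP2}) characterize, among rich generalized single-peaked domains, those with anonymous non-manipulable scfs. There, only the parity of $n\ge2$ matters. Chatterji, Sanver and Sen \cite{CSS} and Chatterji and Mass\'o \cite{CM} consider rich domains and scfs that depend only on the voters' top alternatives. They derive forms of single-peakedness, which in turn give admissible scfs for every $n$. Chatterji and Zeng \cite{CZ} obtain a classification for unidimensional domains.

These results support the conjecture that some weakening of single-peakedness accounts for all possibility results (see \cite{B}, \cite{BBM}). Corollary \ref{undec} shows how far such a description can go. On arbitrary finite domains, no condition that an algorithm can check is equivalent to the existence of admissible scfs for all societies, or for at least one society with two or more members. Theorem \ref{main} also shows that the two-voter reductions for non-dictatorship, due to Kalai and Muller \cite{KM} for procedures with a variable agenda and to Aswal, Chatterji and Sen \cite{ACS} for minimally rich domains, have no counterpart for anonymity on arbitrary domains.

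\bigskip\noindent{\bf Larrauri's theorem.}
Larrauri \cite{L} proves that it is undecidable whether a finite promise constraint satisfaction template is solved by the basic linear programming relaxation. By \cite{BBKO}, this is the question of whether the template has symmetric polymorphisms of all arities. Our constraints are polymorphism conditions in this sense, and the idea of laying out a computation on vectors of proportions appears in his work.

A symmetric polymorphism, however, need not be monotone in any sense. A non-manipulable scf changes its value fewer than $|A|$ times while voters move from one strict ordering to another, and a domain comes with no relations that one may prescribe. Lemma \ref{counter} overcomes the first obstacle and Proposition \ref{compile} the second. Formulas (\ref{d1})--(\ref{d4}) then identify the exact number of voters, which is what takes us from undecidability to a description of all spectra.

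The arguments in Lemma \ref{support} are in the tradition of the option set technique of Barber\`a and Peleg \cite{BP}. Choosing the union of the signatures is a semilattice rule of the kind studied in \cite{CM}. The binary votes of Lemma \ref{quota} are the quota majority methods of \cite{M83}. In \cite{BRB}, indifferent voters make room for the use of several quotas in one scf; here the counter does so.

\bigskip\noindent{\bf Scope.}
The domains we construct are very large, and they are not minimally rich: some alternatives are at the top of no ordering. Also, we ask for unanimity and not for Pareto efficiency. We do not know which spectra occur when minimal richness or efficiency is added to the requirements.

\end{document}
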